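\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\ko}{{\mathscr O}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\Sub}{{\mathscr S}}
\newcommand{\Bs}{{\rm Bs}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}

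\begin{document}
\title[Rational Identities and Base Loci]
{Rational Identities and Base Loci on Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef and big line bundle on a projective hyperk\"ahler manifold $X$ and let $x$ be a point of $X$. The integers $k\geq 0$, for which $L^k$ is generated at $x$ by global sections, form a numerical semigroup. By a theorem of Mayer, only two semigroups occur when $X$ is a $K3$ surface. We determine which ones occur when the dimension is arbitrary.
\begin{enumerate}
\item
Every numerical semigroup occurs. It does so on manifolds of $K3^{[n]}$-type, and on manifolds of generalized Kummer type, in every sufficiently large even dimension.
\item
More generally, let $Z=Z_1$ be an affine variety and $Z_2, Z_3,\dots$ closed subsets, almost all empty, with $Z_{k+l}\subset Z_k\cup Z_l$. Then there is such a pair $(X,L)$ and an injective morphism $Z\to X$, under which the base locus of $L^k$ pulls back to $Z_k$ for every $k$.
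\end{enumerate}
The proof translates rational identities of matrix algebras into base points of theta line bundles on moduli spaces of one-dimensional sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The semigroup of a line bundle at a point}
Let $X$ be a projective hyperk\"ahler manifold, i.e., a simply connected projective manifold whose space of holomorphic two-forms is spanned by a symplectic form. Let $L$ be a nef and big line bundle on $X$. Given a point $x\in X$, set
\[
\Gamma(L,x) \ := \ \{k\in\NN \ : \ x\notin \Bs|L^k|\}.
\]
This set contains $0$ and is closed under addition. Its complement in $\NN$ is finite, by the base point free theorem \cite[Theorem 3.3]{KM}. A subset of $\NN$ with these three properties is called a {\em numerical semigroup}.

When $X$ is a $K3$ surface, $\Gamma(L,x)$ is either $\NN$ or $\NN\setminus\{1\}$, by Mayer's theorem \cite{mayer}. Lefschetz's theorem gives the same answer for abelian varieties of any dimension. The problem of finding the form that Mayer's theorem takes for hyperk\"ahler manifolds was taken up by Rie\ss. She classified base divisors on manifolds of $K3^{[n]}$-type and of generalized Kummer type, and deduced that $|L^2|$ has none \cite{riess1}. She also found a fourfold on which $|L|$ has a base locus of codimension two \cite{riess2}. Further positive results, for moduli spaces over abelian surfaces and for general polarized manifolds, are due to K\"uronya and Mustopa, Varesco, and Pilastro \cite{kuronya-mustopa,varesco,pilastro}. All of these are compatible with the two semigroups above being the only ones. Koll\'ar's effective base point free theorem \cite{kollar} allows only finitely many semigroups in each dimension. We prove that there is no restriction which holds in all dimensions.

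\begin{thm}
\label{thm-semigroup}
Let $\Gamma$ be a numerical semigroup. For every sufficiently large $n$ there exist a projective hyperk\"ahler manifold $X$ of dimension $2n$, a nef and big line bundle $L$ on $X$, and a point $x\in X$, such that
\[
\Gamma(L,x)=\Gamma.
\]
One may choose $X$ to be of $K3^{[n]}$-type, and one may choose it to be of generalized Kummer type.
\end{thm}

Thus freeness at a point is not monotone in the exponent. For example, given any $m$, it can happen that $x$ is not a base point of $|L^2|$ and yet is a base point of $|L^k|$ for all odd $k\leq m$. Taking $\Gamma=\NN\setminus\{1,\dots,m\}$, we also see that the exponent $2$ in Mayer's theorem cannot be replaced by any constant.

\subsection{The sequence of base loci}
The base loci of the powers of $L$ satisfy
$\Bs|L^{k+l}|\subset \Bs|L^k|\cup\Bs|L^l|$,
and almost all of them are empty. In particular, they all lie in $\Bs|L|$. Our main result says that their relative position inside $\Bs|L|$ obeys no other law.

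\begin{defi}
\label{def-admissible}
Let $Z$ be an affine variety. A sequence $(Z_k)_{k\geq 1}$ of Zariski closed subsets of $Z$ is {\em admissible}, if $Z_1=Z$, $Z_{k+l}\subset Z_k\cup Z_l$ for all $k,l\geq 1$, and $Z_k$ is empty for all sufficiently large $k$.
\end{defi}

\begin{thm}
\label{thm-main}
Let $(Z_k)_{k\geq 1}$ be an admissible sequence in an affine variety $Z$. For every sufficiently large $n$ there exist a projective hyperk\"ahler manifold $X$ of dimension $2n$, a nef and big line bundle $L$ on $X$, and an injective morphism $f:Z\to X$, such that
\[
f^{-1}\left(\Bs|L^k|\right)=Z_k
\]
as sets, for all $k\geq 1$. One may choose $X$ to be of $K3^{[n]}$-type, and one may choose it to be of generalized Kummer type.
\end{thm}

Theorem \ref{thm-main} is proven in Section \ref{sec-proof}. Theorem \ref{thm-semigroup} is the case where $Z$ is a point, provided $\Gamma\neq\NN$. For $\Gamma=\NN$ any very ample $L$ will do.

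Let $\overline{X}$ be ${\rm Proj}\bigoplus_k H^0(X,L^k)$. The base point free theorem yields a birational morphism $X\to\overline{X}$ onto a normal variety, and $L$ is the pullback of an ample line bundle on $\overline{X}$. We get the following consequence.

\begin{cor}
Every numerical semigroup is the semigroup of an ample line bundle at a point of a normal projective variety admitting a hyperk\"ahler resolution.
\end{cor}

The line bundles we construct are not ample on $X$ itself (Remark \ref{rem-not-ample}). We do not decide whether the square of an ample line bundle on a smooth hyperk\"ahler manifold is always globally generated.

\subsection{Matrix pencils and theta functions}
We describe next the ingredients of the proof. Let $P=(P_1,\dots,P_N)$ be a tuple of square matrices of the same size. Denote by $\Gamma(P)$ the set consisting of $0$ and of those $k$, for which $\sum P_i\otimes T_i$ is invertible for some $k\times k$ matrices $T_i$. Derksen and Makam showed that $\Gamma(P)$ can have an arbitrarily long initial gap \cite{DM1}. They also showed that it can contain $g$ and omit $m$ whenever $g$ does not divide $m$ \cite{DM2}, using Bergman's rational identities \cite{bergman}. In Section \ref{sec-pencils} we check that every numerical semigroup is of the form $\Gamma(P)$. The method there is Bergman's, and it rests on the theorem of Bergman and Small on degrees of prime rings \cite{BS}.

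The main step is to transport $\Gamma(P)$, without enlarging or shrinking it, to a smooth hyperk\"ahler manifold. We use the matrices $P_i$ to glue two vector bundles, supported on two curves in a $K3$ or abelian surface, at the points where the curves meet. A line bundle on a third curve serves as a framing, which makes the resulting sheaf a point $x$ of a smooth moduli space. The line bundle $L$ is a theta line bundle, chosen so that it does not see the framing. Sections of $L^k$ then restrict to semi-invariants of $P$, and this gives the inclusion $\Gamma(L,x)\subset\Gamma(P)$. For the opposite inclusion we show that sufficiently many semi-invariants extend to the whole moduli space.

Theta functions associated to cohomologically orthogonal bundles go back to Faltings \cite{faltings}. We use them in the form given by \'Alvarez-C\'onsul and King \cite{ACK}. Base points of theta linear systems on moduli spaces of bundles over a smooth curve were found by Raynaud and Popa \cite{raynaud,popa}. The relation between quivers and one-dimensional sheaves on a $K3$ surface was studied by Arbarello and Sacc\`a \cite{AS}.

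\subsection{Notational conventions}
The ground field is $\CC$, and $\NN$ denotes the set of non-negative integers. Rings have a unit. A hyperk\"ahler manifold is of {\em $K3^{[n]}$-type}, respectively of {\em generalized Kummer type}, if it is a deformation of the Hilbert scheme of $n$ points on a $K3$ surface, respectively of a generalized Kummer variety. A sheaf on a curve in a surface is identified with its direct image on the surface.

\section{The semigroup of a matrix pencil}
\label{sec-pencils}

\subsection{Semi-invariants}
Let $W_1$ and $W_2$ be two copies of $\CC^\rho$, $\rho\geq 1$. A {\em pencil} of size $\rho$ with $N$ entries is an element $P=(P_1,\dots,P_N)$ of $\Hom(W_1,W_2)^N$. Given $T\in\Mat_k(\CC)^N$, set
\[
\theta_T(P) \ := \ \det\left(\sum_{i=1}^N P_i\otimes T_i\right).
\]
So a positive integer $k$ belongs to $\Gamma(P)$, if and only if $\theta_T(P)\neq 0$ for some, and hence for the general, $T\in \Mat_k(\CC)^N$. We have $\theta_{T\oplus T'}=\theta_T\theta_{T'}$, and so $\Gamma(P)$ is closed under addition. The equality $\theta_T(P\oplus P')=\theta_T(P)\theta_T(P')$ yields
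\begin{equation}
\label{eq-direct-sum}
\Gamma(P\oplus P')=\Gamma(P)\cap\Gamma(P').
\end{equation}
Repeating an entry of $P$, or appending a zero entry, does not change $\Gamma(P)$.

We will need the first fundamental theorem for the Kronecker quiver.

\begin{thm}[\cite{DW,DZ,SV}]
\label{thm-FFT}
The space of polynomials on $\Hom(W_1,W_2)^N$, which are homogeneous of degree $k\rho$ and invariant under $\SL(W_1)\times\SL(W_2)$, is spanned by the functions $\theta_T$, $T\in\Mat_k(\CC)^N$.
\end{thm}

The pencil $P$ is said to be {\em full}, if $\Gamma(P)\neq\{0\}$. Full pencils form a Zariski open set. If $N\geq 2$, its complement has codimension at least two, being contained in the locus $\det P_1=\det P_2=0$. We say that $P$ is {\em doubled}, if it is obtained from another pencil by listing each entry twice and then appending some number of zero entries.

\begin{lem}
\label{lem-SL}
\begin{enumerate}
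\item
\label{item-full}
If $P$ is full, then $\theta_T(P)\neq 0$ for some $k\geq 1$ and some $T\in\SL_k(\CC)^N$.
\item
\label{item-doubled}
If $P$ is doubled, $k\in\Gamma(P)$, and $k\geq 2$, then $\theta_T(P)\neq 0$ for some $T\in\SL_k(\CC)^N$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-full}) Let $l$ be a positive element of $\Gamma(P)$. The tuples $T\in\GL_l(\CC)^N$ with $\theta_T(P)\neq 0$ form a non-empty open set. Its image in $(\CC^*)^N$ under the determinant contains a dense open set, and so meets its own inverse. We get two such tuples $T$ and $T'$ with $T\oplus T'\in\SL_{2l}(\CC)^N$.

(\ref{item-doubled}) It suffices to show that addition $\SL_k(\CC)\times\SL_k(\CC)\to\Mat_k(\CC)$ is dominant. The tangent space to $\SL_k(\CC)$ at $T$ is the hyperplane $\{Y : {\rm tr}(T^{-1}Y)=0\}$. As $k\geq 2$, there are two elements of $\SL_k(\CC)$ which are not proportional. Their tangent hyperplanes are distinct, and so they span $\Mat_k(\CC)$.
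\end{proof}

\subsection{A pencil with a given semigroup}
A prime ring satisfying a polynomial identity has a central simple ring of quotients, of dimension $m^2$ over its center. The integer $m$ is the {\em p.i.\ degree} of the ring.

\begin{thm}[Bergman and Small \cite{BS}]
\label{thm-BS}
Let $R$ be a prime ring satisfying a polynomial identity. Then the p.i.\ degree of $R$ is a sum, with repetitions allowed, of p.i.\ degrees of quotients of $R$ by maximal two-sided ideals.
\end{thm}

\begin{prop}
\label{prop-pencil}
For every numerical semigroup $\Gamma$ there exists a pencil $P$ with three entries, such that $\Gamma(P)=\Gamma$.
\end{prop}

\begin{proof}
If $\Gamma=\NN$, take the pencil $(1,0,0)$ of size one. Otherwise, let $g_1<\dots<g_s$ be positive generators of $\Gamma$. The complement of $\Gamma$ is finite. By Equation (\ref{eq-direct-sum}) it thus suffices to construct, for each $m\notin\Gamma$, a pencil whose semigroup contains $g_1,\dots,g_s$ and omits $m$.

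\underline{Step 1:}
Let $F$ be the free associative $\CC$-algebra on $y_1,y_2$. Set $Q:=\prod_i\Mat_{g_i}(\CC)$. Each factor is generated by two matrices, and the factors are simple and pairwise non-isomorphic. Hence, there is a surjective homomorphism $\varphi:F\to Q$. Let $K$ be the function field of $\Mat_m(\CC)^2$ and let $\psi:F\to\Mat_m(K)$ send $y_1$ and $y_2$ to the two generic matrices. Denote by $\Sigma$ the set of square matrices $U$ over $F$, such that $\varphi(U)$ is invertible. We claim that $\psi(U)$ is singular for some $U\in\Sigma$.

Assume otherwise. Set $\iota:=(\psi,\varphi):F\to\Mat_m(K)\times Q$, so that $\iota(U)$ is invertible for every $U\in \Sigma$. Let $R$ be the set of elements
\[
\iota(u)\,\iota(U)^{-1}\iota(v) \ \in \ \Mat_m(K)\times Q,
\]
where $U\in\Sigma$, and $u$ and $v$ are a row and a column over $F$ of the matching size. The set $R$ contains $\iota(F)$. It is closed under sums, as one sees using block diagonal matrices. It is closed under products, since the product of the elements defined by $(u,U,v)$ and $(u',U',v')$ is defined by
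\[
(u,\ 0), \qquad
\begin{pmatrix} U & -vu'\\ 0 & U'\end{pmatrix}, \qquad
\begin{pmatrix} 0\\ v'\end{pmatrix}.
\]
So $R$ is a subalgebra, and it surjects onto $Q$.

Let $b\in R$ be defined by $(u,U,v)$ and assume that its image in $Q$ is invertible. Set
\[
\widetilde{U}:=\begin{pmatrix} U & v\\ u & 0\end{pmatrix}.
\]
The Schur complement of $\iota(U)$ in $\iota(\widetilde{U})$ is $-b$. Hence, $\widetilde{U}$ belongs to $\Sigma$ and $\iota(\widetilde{U})$ is invertible. It follows that $b$ is invertible and that $-b^{-1}$ is the last diagonal entry of $\iota(\widetilde{U})^{-1}$, which lies in $R$. In particular, $1+c$ is a unit of $R$ for every $c$ in the kernel of $R\to Q$. This kernel is thus contained in every maximal two-sided ideal, and the simple quotients of $R$ are the algebras $\Mat_{g_i}(\CC)$.

Let $R'$ be the image of $R$ in $\Mat_m(K)$. It contains the two generic matrices, and so it spans $\Mat_m(K)$ over $K$. Hence, $R'$ is prime and satisfies the same multilinear identities as $\Mat_m(K)$, so its p.i.\ degree is $m$. Its simple quotients are among those of $R$. Theorem \ref{thm-BS} expresses $m$ as a sum of integers $g_i$, contrary to the assumption $m\notin\Gamma$. The claim follows.

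\underline{Step 2:}
Let $U\in\Sigma$ be such that $\psi(U)$ is singular. We linearize $U$ by Higman's trick. The matrices
\[
\begin{pmatrix} a+bc & 0\\ 0 & 1\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix} a & b\\ -c & 1\end{pmatrix}
\]
are related by elementary row and column operations over $F$. Applying this repeatedly to the monomials in the entries of $U$, we transform the direct sum of $U$ and an identity matrix into a matrix $P_1y_1+P_2y_2+P_3$, with $P_i$ complex matrices. The latter is invertible at some pair of $g_i\times g_i$ matrices, for each $i$, and singular at every pair of $m\times m$ matrices. Set $P:=(P_1,P_2,P_3)$. Then $g_i\in\Gamma(P)$. If $T\in \Mat_m(\CC)^3$ and $T_3$ is invertible, then $\theta_T(P)$ vanishes, as we see by replacing $T_i$ with $T_3^{-1}T_i$. Such $T$ are dense, so $m\notin\Gamma(P)$.
\end{proof}

\subsection{Families of pencils}
Let $(Z_k)$ be an admissible sequence in $Z$. Given $z\in Z$, set
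\[
\Gamma_z:=\{0\}\cup\{k\geq 1 \ : \ z\notin Z_k\}.
\]
Definition \ref{def-admissible} implies that $\Gamma_z$ is a numerical semigroup, and that only finitely many semigroups arise this way.

\begin{prop}
\label{prop-family}
There exist integers $\rho$ and $N_0$ and a morphism $z\mapsto P(z)$, from $Z$ to the space of pencils of size $\rho$ with $N_0$ entries, such that $P(z)$ is doubled and $\Gamma(P(z))=\Gamma_z$, for all $z\in Z$.
\end{prop}

\begin{proof}
Let $\Gamma$ be one of the semigroups $\Gamma_z$. The set
\[
Y_\Gamma \ := \ \{z \ : \ \Gamma_z\subset\Gamma\} \ = \ \bigcap_{k\notin\Gamma}Z_k
\]
is closed. Choose regular functions $h_1,\dots,h_l$ cutting it out, with the same $l$ for all $\Gamma$. Let $(P_1,P_2,P_3)$ be a pencil with semigroup $\Gamma$, as in Proposition \ref{prop-pencil}, and let $I$ be the identity matrix of the same size. Set
\[
P_\Gamma(z):=(P_1,P_2,P_3,h_1(z)I,\dots,h_l(z)I).
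\]
The semigroup of $P_\Gamma(z)$ is $\Gamma$ if $z\in Y_\Gamma$, and it is $\NN$ otherwise. By Equation (\ref{eq-direct-sum}), the semigroup of $\bigoplus_\Gamma P_\Gamma(z)$ is the intersection of those $\Gamma$ which contain $\Gamma_z$. This intersection is $\Gamma_z$. Finally, list each entry twice.
\end{proof}

\section{Theta line bundles on a moduli space of one-dimensional sheaves}
\label{sec-moduli}

\subsection{The surface}
\begin{lem}
\label{lem-surface}
Fix positive integers $r$, $N_0$, and $c_0$. For every sufficiently large $d$ there exists a $K3$ surface $S$, and also an abelian surface $S$, carrying very ample line bundles $A$ and $B$, whose classes form a basis of $\NS(S)$ and satisfy
\[
A^2\geq N_0, \qquad A\cdot B\geq c_0, \qquad (rA+B)^2=2d.
\]
\end{lem}

\begin{proof}
Fix $a\geq\max\{5,N_0\}$. Write $d=r^2a+rc+b$, with integers $c$ and $b$, $5\leq b\leq r+4$. Then $c$ tends to infinity with $d$, while $b$ stays bounded. Let $\Lambda$ be the lattice with basis $A$, $B$, where $A^2=2a$, $A\cdot B=c$, and $B^2=2b$. Then $(rA+B)^2=2d$. Set $\Delta:=c^2-4ab$. We take $d$ so large that $c\geq c_0$ and $\Delta\geq 4\max\{a,b\}+9$.

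The lattice $\Lambda$ is even of signature $(1,1)$. It embeds primitively in the sum of two hyperbolic planes, with standard bases $e_i$, $f_i$, via $A\mapsto e_1+af_1$ and $B\mapsto e_2+bf_2+cf_1$. Hence, it is the N\'eron--Severi lattice of a $K3$ surface, and also of an abelian surface \cite[Cor.\ 1.9]{morrison}. After changing the identification by a sign and by reflections, we may assume that $A$ is nef.

Let $\delta=xA+yB$ be a non-zero class with $\delta^2\in\{0,-2\}$. Then $x$ and $y$ are non-zero, and
\[
(A\cdot\delta)^2=y^2\Delta+2a\delta^2\geq 9, \qquad
(B\cdot\delta)^2=x^2\Delta+2b\delta^2\geq 9.
\]
Assume that $\delta$ is the class of a $(-2)$-curve, so that $A\cdot\delta\geq 3$. We have
\[
x\Delta=c(B\cdot\delta)-2b(A\cdot\delta), \qquad
y\Delta=c(A\cdot\delta)-2a(B\cdot\delta).
\]
If $B\cdot\delta$ were negative, we would get $x<0<y$ and $\delta^2=x(A\cdot\delta)+y(B\cdot\delta)\leq -6$. Hence, $A$ and $B$ lie in the positive cone and have positive degree on every curve of negative square. So both are ample. Both have square at least $10$, and both have degree at least $3$ on every effective class of square $0$ or $-2$. They are thus very ample, by Reider's theorem \cite{reider}.
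\end{proof}

\subsection{The moduli space}
Let $S$, $A$, and $B$ be as in Lemma \ref{lem-surface}. Given a sheaf $E$ on $S$, write $E(m)$ for $E\otimes A^m$. Set $D:=rA+B$. This is a primitive ample class. Consider the linear form on $\NS(S)$ given by
\[
\eta(D') \ := \ (A\cdot D')(B\cdot D)-(A\cdot D)(B\cdot D').
\]
We have $\eta(D)=0$ and
\begin{equation}
\label{eq-eta}
\eta(A)=A^2B^2-(A\cdot B)^2<0.
\end{equation}
So the kernel of $\eta$ is $\ZZ D$.

\begin{defi}
Let $E$ be a pure one-dimensional sheaf on $S$ with $c_1(E)=D$ and $\chi(E)=0$. It is {\em semistable}, if $\chi(E')\leq 0$ for every subsheaf $E'$. It is {\em $\eta$-stable}, if in addition $\eta(c_1(E'))<0$ for every non-zero proper subsheaf $E'$ with $\chi(E')=0$.
\end{defi}

The first notion is Gieseker semistability, with respect to any polarization. The second is Gieseker stability after a twist, as we now check.

\begin{lem}
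\label{lem-twist}
Set $H:=jA+B$, with $j$ sufficiently large. Then $E$ is $\eta$-stable, if and only if $E(1)$ is $H$-stable, if and only if $E(1)$ is $H$-semistable.
\end{lem}

\begin{proof}
It suffices to test subsheaves $E'$ whose class $D':=c_1(E')$ is neither $0$ nor $D$. Then $D'$ and $D-D'$ are effective, so there are finitely many such classes, and none lies in $\ZZ D$. The slope inequality for $E'(1)\subset E(1)$ reads
\[
\frac{\chi(E')+A\cdot D'}{H\cdot D'}<\frac{A\cdot D}{H\cdot D},
\qquad\mbox{that is,}\qquad
\chi(E')+\frac{\eta(D')}{H\cdot D}<0.
\]
For large $j$ the last fraction is non-zero and of absolute value less than $1$. So equality never holds, and the inequality holds precisely when $\chi(E')<0$, or $\chi(E')=0$ and $\eta(D')<0$.
\end{proof}

Let $M$ be the moduli space of $\eta$-stable sheaves. The lemma identifies it with the moduli space $M_H(v)$, where $v=(0,D,A\cdot D)$ is a primitive Mukai vector of square $2d$. The proof shows that a small perturbation of $H$ does not change $M_H(v)$, so $H$ may be taken to be generic. We use the following results of Yoshioka \cite[Theorems 0.1, 0.2, and 8.1]{yoshioka}. The variety $M$ is smooth and projective.
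\begin{enumerate}
\item
If $S$ is a $K3$ surface, then $X:=M$ is of $K3^{[d+1]}$-type.
\item
If $S$ is abelian, then every fiber $X$ of the Albanese morphism of $M$ is of generalized Kummer type and of dimension $2(d-1)$.
\item
In both cases Mukai's homomorphism $v^\perp\to H^2(X,\ZZ)$ is an isometry with respect to the Beauville--Bogomolov form $q$.
\end{enumerate}

\subsection{The line bundles $L_t$}
Let $u\in K(S)$ be a class with $c_1(u)=0$. Then $\chi(E\otimes u)=0$ for $[E]\in M$. There is thus a line bundle $\lambda(u)$ on $M$ with the following property \cite[Section 8.1]{HL}. If $\E$ is a flat family of $\eta$-stable sheaves over a scheme $Y$, with classifying morphism $\phi:Y\to M$, then
\begin{equation}
\label{eq-lambda}
\phi^*\lambda(u) \ \cong \ \left(\det R\pi_{Y,*}(\E\otimes \pi_S^*u)\right)^{-1},
\end{equation}
compatibly with base change and with isomorphisms of families. We denote the restriction to $X$ by $\lambda(u)$ as well. It depends only on the rank and on the degree of $ch_2(u)$, since $\Pic(X)$ injects into $H^2(X,{\mathbb Q})$. Given an integer $t$ and a point $p\in S$, set
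\[
L_t \ := \ \lambda([\ko_S]-t[\ko_p]) \ \in \ \Pic(X).
\]
So $\lambda(u)\cong L_t^k$, whenever $ch(u)=(k,0,-kt)$.

\begin{lem}
\label{lem-nef}
\begin{enumerate}
\item
\label{item-free}
If $t'\geq t$, then $L_{t'}\otimes L_t^{-1}$ is globally generated.
\item
\label{item-nef}
$L_t$ is nef and big for all sufficiently large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-free}) A flat family of pure one-dimensional sheaves on $S$ has a resolution by two vector bundles of equal rank. The determinant of the resolution at $p$ is a section of $\lambda(-[\ko_p])$, which is non-zero at $[E]$ if $p$ is not in the support of $E$. The line bundle $\lambda(-[\ko_p])$ on $X$ is independent of $p$, and so it is globally generated.

(\ref{item-nef}) Let $\overline{M}$ be the moduli space of semistable sheaves with $c_1=D$ and $\chi=0$, and $\pi:M\to\overline{M}$ the natural morphism. The Hilbert polynomial of these sheaves is $h(i)=i(A\cdot D)$. Simpson constructs $\overline{M}$ as a geometric invariant theory quotient of a scheme of quotients of $\ko_S(-m)^{\oplus h(m)}$, polarized by the line bundle with fiber $\det H^0(E(l))$, where $l\gg m\gg 0$ (\cite{simpson}, \cite[Chapter 4]{HL}). Consequently, a positive power of the line bundle on $M$ with fiber
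\[
\left(\det H^0(E(l))\right)^{m}\otimes\left(\det H^0(E(m))\right)^{-l}
\]
is the pullback via $\pi$ of an ample line bundle. The displayed line bundle is $\lambda(u)$, for $u=l[\ko_S(m)]-m[\ko_S(l)]$, and $ch(u)=(l-m)(1,0,-t_0)$, with $t_0:=lmA^2/2$. So $L_{t_0}$ is nef, and so is $L_t$ for $t\geq t_0$, by part (\ref{item-free}).

Mukai's isometry gives $q(L_t)=2t-2$ if $S$ is a $K3$ surface, and $q(L_t)=2t$ if $S$ is abelian. The top self-intersection of $L_t$ is thus positive for $t\geq 2$, by Fujiki's relation.
\end{proof}

\subsection{Theta functions}
\begin{lem}
\label{lem-theta}
Let $C\subset S$ be a reduced curve and $V$ a vector bundle of rank $k$ on $C$ with trivial determinant. There exists an integer $t(V)$ with the following property. Assume that $t\geq t(V)$, that $[E]\in X$, that $E$ is an $\ko_C$-module, and that $H^i(E\otimes V)=0$ for $i=0,1$. Then $[E]$ is not a base point of $|L_t^k|$.
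\end{lem}

\begin{proof}
Choose $m$ so large that $V(m)$ is globally generated, that every section of $\ko_C(km)$ extends to $S$, and that $H^0(E(-i))=0$ for all $i\geq m$ and all $[E]\in M$. The last condition can be met, as $M$ parametrizes a bounded family of pure sheaves. Since $C$ is a curve, $k+1$ general sections generate $V(m)$. The kernel of the evaluation is the inverse of $\det(V(m))$, and we get the exact sequence of vector bundles
\[
0\to\ko_C(-(k+1)m)\to\ko_C(-m)^{\oplus (k+1)}\to V\to 0.
\]
The first arrow consists of $k+1$ sections of $\ko_C(km)$. Extend them to $S$, to get a complex
\[
\K \ := \ \left[\ko_S(-(k+1)m)\to\ko_S(-m)^{\oplus (k+1)}\right]
\]
in degrees $-1$ and $0$. We have $ch(\K)=(k,0,-k\,t(V))$, where $t(V):=(k+1)m^2A^2/2$.

For every $[E]\in M$, the hypercohomology of $E\otimes\K$ is computed by the homomorphism
\[
H^1(E(-(k+1)m))\to H^1(E(-m))^{\oplus (k+1)}.
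\]
In a family these two spaces form vector bundles, both of rank $(k+1)m(A\cdot D)$. The determinant of the homomorphism is thus a section of $\lambda(\K)\cong L_{t(V)}^k$, which is non-zero at $[E]$ precisely when $E\otimes\K$ has no hypercohomology. If $E$ is an $\ko_C$-module, then $E\otimes\K$ is quasi-isomorphic to $E\otimes V$. This proves the statement for $t=t(V)$. The case of larger $t$ follows from Lemma \ref{lem-nef} (\ref{item-free}).
\end{proof}

\section{The sheaf associated to a framed pencil}
\label{sec-sheaf}

\subsection{The construction}
Fix $\rho\geq 1$. Keep the notation of Section \ref{sec-moduli}, with $r:=2\rho^2$. Let $C_1$ and $C_2$ be general curves in $|\rho A|$ and $C_3$ a general curve in $|B|$. These are smooth and irreducible, and their union $C$ is nodal. Write
\[
C_1\cap C_2=\{p_1,\dots,p_N\}, \qquad
C_i\cap C_3=\{q_{i1},\dots,q_{i\mu}\}, \quad i=1,2,
\]
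where $N=\rho^2A^2$ and $\mu=\rho(A\cdot B)$. Note that $N\geq 2$ and $\mu\geq\rho+1$.

Let $g$ be the common genus of $C_1$ and $C_2$, and let $\Delta_i$ be a general effective divisor of degree $g$ on $C_i$, $i=1,2$. Set $\N_1:=\ko_{C_1}(\Delta_1)$ and $\N_2:=\omega_{C_2}(-\Delta_2)$. Let $\N_3$ be a line bundle on $C_3$ with no cohomology. Then
\begin{equation}
\label{eq-chi}
h^0(\N_1)=\chi(\N_1)=1, \qquad h^0(\N_2)=0, \qquad \chi(\N_2)=-1.
\end{equation}
The global sections of $\N_1$ are the constant functions. The residue map
\begin{equation}
\label{eq-residue}
H^0\left(\N_2\left(\textstyle\sum_l p_l\right)\right)\to\CC^N
\end{equation}
is injective, by (\ref{eq-chi}). Its source has dimension at least $N-1$, by Riemann--Roch. So its image is the hyperplane of vectors with sum zero, by the residue theorem. Set
\[
\G_1:=\N_1\left(\textstyle\sum_j q_{1j}\right), \qquad
\G_2:=\N_2\left(\textstyle\sum_l p_l+\sum_j q_{2j}\right),
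\]
and fix trivializations of the fibers of $\G_i$ and $\N_3$ at the points $q_{ij}$.

A {\em framed pencil} is a point $(P,e)$ of the affine space
\[
\Aff \ := \ \Hom(W_1,W_2)^N\times W_1^\mu\times W_2^\mu,
\]
where $e=(e_{ij})$ and $e_{ij}\in W_i$. Let $E(P,e)$ be the subsheaf of
\[
(\G_1\otimes W_1)\oplus(\G_2\otimes W_2)\oplus\N_3
\]
consisting of the local sections $(s_1,s_2,s_3)$ which satisfy
\begin{equation}
\label{eq-gluing}
\Res_{p_l}(s_2)=P_l\,s_1(p_l), \qquad s_i(q_{ij})=s_3(q_{ij})\,e_{ij},
\end{equation}
for all $l$, $i$, and $j$. It is a pure $\ko_C$-module. Let $R$ be the subsheaf given by $s_3=0$. We have the short exact sequences
\begin{equation}
\label{eq-filtration}
0\to R\to E(P,e)\to\N_3\to 0, \qquad
0\to\N_2\otimes W_2\to R\to\N_1\otimes W_1\to 0.
\end{equation}
Hence, $c_1(E(P,e))=2\rho^2A+B=D$ and $\chi(E(P,e))=0$.

Equations (\ref{eq-gluing}) define a sheaf $\E$ over $S\times\Aff$, as the kernel of a surjection between two constant families. So $\E$ is flat over $\Aff$ with fibers $E(P,e)$. The group $G:=\GL(W_1)\times\GL(W_2)$ acts on $\Aff$ by
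\[
(\gamma_1,\gamma_2)\cdot(P_l,\ e_{ij})=(\gamma_2P_l\gamma_1^{-1},\ \gamma_ie_{ij}).
\]
The sheaf $\E$ and its filtration (\ref{eq-filtration}) are $G$-equivariant.

Given $T\in\SL_k(\CC)^N$, let $V_T$ be the vector bundle on $C$ obtained from the trivial bundles of rank $k$ on the three components as follows. At $p_l$ we identify the fiber over $C_1$ with the fiber over $C_2$ via $T_l$. At the points $q_{ij}$ we use the identity. The determinant of $V_T$ is trivial.

\begin{lem}
\label{lem-cohomology}
If $\theta_T(P)\neq 0$, then $E(P,e)\otimes V_T$ has no cohomology and $E(P,e)$ is semistable.
\end{lem}

\begin{proof}
Let $(s_1,s_2,s_3)$ be a global section of $E(P,e)\otimes V_T$. Then $s_3=0$, by the choice of $\N_3$. So $s_1$ and $s_2$ have no poles at the points $q_{ij}$, and $s_1$ is a constant vector $w\in W_1\otimes\CC^k$. The residue of $s_2$ at $p_l$ is $(P_l\otimes T_l)w$. The description of the map (\ref{eq-residue}) thus yields
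\[
H^0(E(P,e)\otimes V_T) \ \cong \ \ker\left(\sum_l P_l\otimes T_l\right)=0.
\]
Every subsheaf $E'$ of $E(P,e)$ is filtered by sheaves on the individual components of $C$, where $V_T$ is trivial. Hence,
\[
k\chi(E')=\chi(E'\otimes V_T)=-h^1(E'\otimes V_T)\leq 0.
\]
Taking $E'=E(P,e)$ we also get the vanishing of the first cohomology.
\end{proof}

\subsection{Stability}
Let $\Aff^0\subset\Aff$ be the set of $(P,e)$, such that $P$ is full and $e_{i1},\dots,e_{i\mu}$ span $W_i$, for $i=1,2$. It is open and $G$-invariant. Its complement has codimension at least two, since $N\geq 2$ and $\mu\geq\rho+1$.

\begin{prop}
\label{prop-stable}
The sheaf $E:=E(P,e)$ is $\eta$-stable for every $(P,e)\in\Aff^0$.
\end{prop}

\begin{proof}
$E$ is semistable, by Lemmas \ref{lem-SL} (\ref{item-full}) and \ref{lem-cohomology}. Let $E'$ be a non-zero subsheaf with $\chi(E')=0$. If $E'$ is contained in $R$, then $c_1(E')$ is a positive multiple of $A$, and $\eta(c_1(E'))<0$, by (\ref{eq-eta}). Assume that $E'$ is not contained in $R$. We will show that $E'=E$.

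\underline{Step 1:}
Set $R':=E'\cap R$. Both $R'$ and the non-zero subsheaf $E'/R'$ of $\N_3$ have non-positive Euler characteristic. Hence, $\chi(R')=0$ and $E'/R'=\N_3$.

For $i=1,2$, the stalk of $E'$ at the generic point of $C_i$ determines a subbundle $\Sub_i$ of $W_i\otimes\ko_{C_i}$. Let $r_i$ be its rank and $-\delta_i$ its degree. The sheaf $R'$ is an extension of a subsheaf of finite colength in $\N_1\otimes\Sub_1$ by a subsheaf of finite colength in $\N_2\otimes\Sub_2$. Equation (\ref{eq-chi}) yields
\[
0=\chi(R')\leq (r_1-\delta_1)+(-r_2-\delta_2).
\]
The integers $\delta_i$ are non-negative, and so $\delta_i\leq\rho$.

\underline{Step 2:}
We claim that $\delta_i=0$. The line bundle $\det(\Sub_i)^{-1}$ is globally generated of degree $\delta_i$. If $\delta_i>0$, its general section vanishes on $\delta_i$ distinct points, which move in a pencil. By Riemann--Roch these points do not impose independent conditions on the canonical system of $C_i$. But $\omega_{C_i}$ is the restriction of $A^\rho$ and $A$ is very ample, so any set of at most $\rho$ points imposes independent conditions. The claim follows.

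The morphism from $C_i$ to the Grassmannian defined by $\Sub_i$ is thus constant. So $\Sub_i=W_i'\otimes\ko_{C_i}$, for a subspace $W_i'$ of $W_i$.

\underline{Step 3:}
As $E'$ surjects onto $\N_3$, it has a local section $(s_1,s_2,s_3)$ near $q_{ij}$ with $s_3(q_{ij})=1$. The component $s_i$ takes values in $W_i'$, and so $e_{ij}\in W_i'$, by (\ref{eq-gluing}). The vectors $e_{ij}$ span $W_i$, so $W_i'=W_i$ for $i=1,2$. Hence, $E/E'$ has finite length. Its Euler characteristic is zero, and so $E'=E$.
\end{proof}

We get a $G$-invariant classifying morphism $\phi:\Aff^0\to M$. A morphism from an open subset of an affine space to an abelian variety is constant. So when $S$ is abelian the image of $\phi$ lies in a single Albanese fiber, which we take to be $X$. In both cases we have a morphism
\[
\phi:\Aff^0\to X.
\]

\begin{lem}
\label{lem-fibers}
The fibers of $\phi$ are the $G$-orbits.
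\end{lem}

\begin{proof}
The subsheaves $\N_2\otimes W_2$ and $R$ of $E(P,e)$ are the largest subsheaves supported on $C_2$ and on $C_1\cup C_2$, respectively. An isomorphism $E(P,e)\to E(P',e')$ thus respects the filtrations (\ref{eq-filtration}). It acts on the graded pieces by elements $\gamma_1\in\GL(W_1)$, $\gamma_2\in\GL(W_2)$, and a scalar on $\N_3$, which we normalize to be $1$. The isomorphism is given by $(s_1,s_2,s_3)\mapsto(\gamma_1s_1,\gamma_2s_2,s_3)$ away from the nodes of $C$, and hence everywhere, by purity. Equations (\ref{eq-gluing}) now imply that $(P',e')=(\gamma_1,\gamma_2)\cdot(P,e)$.
\end{proof}

\subsection{Base points}
\begin{prop}
\label{prop-base-point}
Let $(P,e)\in\Aff^0$ and let $k$ be a positive integer which does not belong to $\Gamma(P)$. Then $\phi(P,e)$ is a base point of $|L_t^k|$, for every $t$.
\end{prop}

\begin{proof}
Set $u:=[\ko_S]-t[\ko_p]$. Then $\chi(\N_i\otimes u)=\chi(\N_i)$ is equal to $1$, $-1$, and $0$, for $i=1,2,3$. Apply the isomorphism (\ref{eq-lambda}) to the equivariant family $\E$ and use the filtration (\ref{eq-filtration}). We find that $\phi^*L_t$ is $G$-equivariantly isomorphic to the trivial line bundle with fiber $\det(W_1)^{-1}\otimes\det(W_2)$. A section of $L_t^k$ thus pulls back to a regular function $s$ on $\Aff^0$ satisfying
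\[
s\left((\gamma_1,\gamma_2)\cdot(P,e)\right)=\left(\frac{\det\gamma_2}{\det\gamma_1}\right)^k s(P,e).
\]
The function $s$ extends to a polynomial on $\Aff$ with the same property, since the complement of $\Aff^0$ has codimension at least two.

Take $\gamma_1$ and $\gamma_2$ to be the same scalar $c$. We get $s(P,ce)=s(P,e)$ for all $c\in\CC^*$, and so $s$ does not depend on $e$. As a polynomial in $P$ it is invariant under $\SL(W_1)\times\SL(W_2)$. Taking $\gamma_1=1$ and $\gamma_2=c$ we see that it is homogeneous of degree $k\rho$. By Theorem \ref{thm-FFT}, it is a linear combination of functions $\theta_T$ with $T\in\Mat_k(\CC)^N$. All of these vanish at a pencil whose semigroup omits $k$.
\end{proof}

\begin{rem}
\label{rem-not-ample}
The proof shows that no power of $L_t$ separates two points $\phi(P,e)$ and $\phi(P,e')$. For fixed $P$ these points form an infinite set, by Lemma \ref{lem-fibers} and the inequality $\mu>\rho$. So $L_t$ is never ample.
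\end{rem}

\subsection{Realization of an admissible sequence}
\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\underline{Step 1:} (The manifold).
Embed $Z$ in $\CC^\nu$, with coordinates $z_1,\dots,z_\nu$. Let $P(z)$ be the family of doubled pencils, of size $\rho$ with $N_0$ entries, provided by Proposition \ref{prop-family}. Apply Lemma \ref{lem-surface} with this $N_0$, with $r=2\rho^2$, and with $c_0=\rho+\nu$. Take $S$ to be a $K3$ surface and $d=n-1$, or take $S$ to be abelian and $d=n+1$. Both choices are available for all sufficiently large $n$. We get a hyperk\"ahler manifold $X$ of dimension $2n$ and of the desired type, together with the morphism $\phi:\Aff^0\to X$.

\underline{Step 2:} (The morphism).
We have $N\geq N_0$ and $\mu\geq\rho+\nu$. Append zero entries to $P(z)$, so that it has $N$ entries. It remains doubled with semigroup $\Gamma_z$, and in particular it is full. Define a framing $e(z)$ as follows. Let $e_{i1},\dots,e_{i\rho}$ be the standard basis of $W_i$, for $i=1,2$. Set $e_{1,\rho+j}:=z_je_{11}$, for $1\leq j\leq\nu$, and let the remaining vectors be zero. Then $(P(z),e(z))$ belongs to $\Aff^0$. Set
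\[
f(z):=\phi(P(z),e(z)).
\]
If $f(z)=f(z')$, then some element of $G$ takes $e(z)$ to $e(z')$, by Lemma \ref{lem-fibers}. This element fixes the standard bases, so it is the identity and $z=z'$. Hence, $f$ is injective.

\underline{Step 3:} (The line bundle).
If $z\in Z_k$, then $k\notin\Gamma(P(z))$. Proposition \ref{prop-base-point} thus yields the inclusion
\begin{equation}
\label{eq-inclusion}
Z_k \ \subset \ f^{-1}\left(\Bs|L_t^k|\right),
\end{equation}
for all $k\geq 1$ and all $t$. For $k=1$ it is an equality, since $Z_1=Z$.

Choose $k_0\geq 2$, such that $Z_k$ is empty for all $k\geq k_0$. Let $k$ be in the range $2\leq k<2k_0$. The set $Z\setminus Z_k$ is covered by the open sets
\[
\{z \ : \ \theta_T(P(z))\neq 0\}, \qquad T\in\SL_k(\CC)^N,
\]
by Lemma \ref{lem-SL} (\ref{item-doubled}). Select a finite subcover for each $k$ in this range. Choose $t$ so large that $L:=L_t$ is nef and big (Lemma \ref{lem-nef}), and that $t\geq t(V_T)$ for each of the finitely many selected tuples $T$. Lemmas \ref{lem-cohomology} and \ref{lem-theta} show that $f(z)$ is not a base point of $|L^k|$, whenever $z\notin Z_k$. So (\ref{eq-inclusion}) is an equality for all $k<2k_0$.

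In particular, $f(Z)$ is disjoint from $\Bs|L^k|$ for $k_0\leq k<2k_0$. Every integer $k\geq 2k_0$ is a sum of integers in this range. Hence, both sides of (\ref{eq-inclusion}) are empty for $k\geq 2k_0$.
\end{proof}

\end{document}
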